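# Convergence and optimality of self-similar forecasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-similar approach to market analysis extrapolates a time series by nested exponentials, without a guarantee that the forecast approaches the true function. We fix the controllers by a logarithmic recursion and prove such guarantees. For a power series of finite radius $R$ whose logarithm is a Pick function analytic off $[R,\infty)$, the recursion has a universal limit. This gives the exact domain and rate of convergence, the real interval of convergence being $(-e^2R,R)$. For time series, we obtain an explicit error bound for arbitrary observation times. On a class of trends defined by monotonicity alone, the forecast is within a factor of two of the best possible, whereas Padé approximants can have infinite worst-case error. Two-sided bounds are derived for oscillating trends, including log-periodic ones.

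## 1. Problem of self-similar convergence

A forecasting method has to answer two questions. The first is *qualitative*: does the forecast approach the true value as more of the past is used? The second is *quantitative*: how fast does it do so, and could another method do better with the same data?

Yukalov [1] proposed that complex systems evolve self-similarly, and turned this idea into a recipe. The past values are interpolated by a polynomial $\sum a_nt^n$, and the forecast is the *superexponential* [2]

$$f_0\exp\big(c_1t\exp(c_2t\cdots\exp(c_kt))\big),\qquad c_n=\frac{a_n/a_{n-1}}{n\,[1+(a_nt^n/f_0)^2]} . \tag{1}$$

The order is raised until the forecast stops changing. Such saturation is assumed in [1], and it does not imply accuracy. For data on the line $1-t/t_c$ one has $c_2=0$, so that (1) gives $\exp[-t_ct/(t_c^2+t^2)]$ at every order.

For power series, one may instead choose the $c_n$ to reproduce the Taylor coefficients. Bender and Vinson [3] found in examples that these continued exponentials converge in a heart-shaped region. Gluzman, Sornette and Yukalov [4] compared them numerically with Padé approximants and met both successes and failures. On the other hand, [1] and the review [5] state that they have the same radius of convergence as the series. Recent applications [6] use factor approximants [7].

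The classical theorems on infinite exponentials [8–10] start from given coefficients, and do not tell which coefficients a given function produces. To our knowledge, there has been no general theorem identifying the domain in which superexponentials recover the function, and no error bound for the forecasts. For rational interpolation of Markov functions, in contrast, sharp bounds are available [11].

Section 2 proves the heart-shaped domain for a wide class of functions and gives the exact rate (Theorem 1). Section 3 constructs a forecast from discrete data and proves that it is optimal up to a factor of two (Theorem 2). It also finds exactly which observation times permit convergence (Theorem 3) and compares the forecast with rational methods. Section 4 treats oscillating trends (Theorem 4), and Sec. 5 is a summary.

## 2. Universality in asymptotic series

Let $f>0$ and $f_0=f(0)$. Take nodes $0=t_0\ge t_1\ge\dots$ that are either all zero (a power series) or strictly decreasing (a time series). Define the *residuals* $h_n$ by the cascade

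$$h_0=\ln\frac{f}{f_0},\qquad h_n(t)=c_{n+1}(t-t_n)\,e^{h_{n+1}(t)},\qquad h_{n+1}(t_{n+1})=0 . \tag{2}$$

The last condition fixes the *controllers*

$$c_{n+1}=\frac{h_n(t_{n+1})}{t_{n+1}-t_n}, \tag{3}$$

with $c_{n+1}=h_n'(0)$ for coinciding nodes. If some $h_n$ vanishes identically, the later controllers are set to zero. The numbers $c_1,\dots,c_k$ depend only on $f(t_0),\dots,f(t_k)$, or on the Taylor coefficients through order $k$.

Replacing $h_k$ by zero gives the approximant

$$f_k^*(t)=f_0\exp\Big(c_1(t-t_0)\exp\big(c_2(t-t_1)\cdots\exp(c_k(t-t_{k-1}))\big)\Big). \tag{4}$$

Let $h_n^*$ be the residuals of this truncated cascade, and let $\delta_n=h_n-h_n^*$. Then

$$\delta_k=h_k,\qquad \delta_n=h_n\big(1-e^{-\delta_{n+1}}\big),\qquad f_k^*=f\,e^{-\delta_0}. \tag{5}$$

Hence (4) reproduces the data. For coinciding nodes it is the continued exponential of [3,4].

### The invariant class

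Let $\mathbb H$ be the upper half-plane. For $R>0$, denote by $\mathcal P(R)$ the class of *Pick functions* that are holomorphic off $[R,\infty)$, real on $(-\infty,R)$, and have nonnegative imaginary part in $\mathbb H$. They are nondecreasing on $(-\infty,R)$.

By the Nevanlinna representation [12], for $h\in\mathcal P(R)$ and $\tau<R$,

$$\frac{h(t)-h(\tau)}{t-\tau}=b+\int_{[R,\infty)}\frac{d\mu(s)}{(s-t)(s-\tau)},\qquad b\ge0,\quad \mu\ge0 . \tag{6}$$

Unless $h$ is constant, this function is positive on $(-\infty,R)$ and has argument in $[0,\pi)$ in $\mathbb H$. Its logarithm therefore belongs to $\mathcal P(R)$, a fact that underlies the classical exponential representation [13]. Consequently, *if $\ln f\in\mathcal P(R)$, then all $h_n\in\mathcal P(R)$, all $c_n\geq0$, and $|\mathrm{Im}\,h_n|<\pi$ for $n\ge1$.*

Such functions $f$ include all Stieltjes transforms $\int d\mu(s)/(s-t)$ of positive measures on $[R,\infty)$, as well as

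$$e^{Bt},\qquad (R-t)^{-B},\qquad e^{-B(R-t)^m},\qquad e^{B(R-t)^{-m}}\qquad (B>0,\ 0<m\le1).$$

Products and positive powers are also included. Decreasing trends are handled by passing to $1/f$, which only changes the sign of $c_1$.

For the rest of this section all nodes are zero and the variable is called $x$. Let $W$ be the principal Lambert function, and put

$$w(x)=-W(-x/e),\qquad\text{so that}\qquad w=x\,e^{w-1}. \tag{7}$$

This function belongs to $\mathcal P(1)$ and has radius of convergence one [14]. By (7), it is a *fixed point* of the cascade, with $c_n=1/e$.

### Attraction to the fixed point

Let $h_0\in\mathcal P(1)$ have radius of convergence exactly one. We show that $h_n\to w$. Since $h_0$ is not entire, the cascade does not terminate, and all $c_n>0$.

The idea is to join the residuals across the cut to a second solution of the same recursion. It is modelled on the work of Breimesser and Pearson [15] and Remling [16] on Schrödinger and Jacobi operators.

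Put $H_n(u)=h_n(e^u)$ in the strip $0<\mathrm{Im}\,u<\pi$. With the principal logarithm, the sequence $H_n$ obeys

$$y_{n+1}=\ln y_n-u-\ln c_{n+1}. \tag{8}$$

Indeed, $\mathrm{Im}(u+H_{n+1})\in(0,2\pi)$ and $\arg H_n\in(0,\pi)$ agree modulo $2\pi$, so they are equal.

For $\mathrm{Im}\,u\le0$, let $K_n(u)$ be the solution of (8) with $K_0=i$. It takes values in $\mathbb H$. For $n\geq1$, both $\mathrm{Im}(H_n+u)$ and $\mathrm{Im}(K_n+u)$ lie in $(0,\pi)$.

(i) *The residuals become nonreal on the cut.* For almost every $u>0$, all $H_n$ have finite boundary values. Suppose that those with $n\ge1$ are all real. By (2), all $H_n(u)$ are then positive, and monotonicity gives $h_0^*(e^u)\le H_0(u)$ at every order $k$.

The entire function $h_0^*$ has nonnegative Taylor coefficients, which agree with those of $h_0$ through order $k$. So the series of $h_0$ converges at $e^u>1$, a contradiction. Thus $H_n(u)\in\mathbb H$ for some $n$, and by (8) for all larger $n$.

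(ii) *The two solutions merge on the cut.* Take real $u$ and two solutions $y_n,\tilde y_n\in\mathbb H$ of (8). Define

$$\rho_n=\frac{|y_n-\tilde y_n|^2}{\mathrm{Im}\,y_n\;\mathrm{Im}\,\tilde y_n}.$$

Let $\theta,\tilde\theta$ be the arguments of $y_n,\tilde y_n$, and write $y_{n+1}-\tilde y_{n+1}=a+i\beta$, where $\beta=\theta-\tilde\theta$. Then

$$\rho_n=\frac{4\sinh^2(a/2)+4\sin^2(\beta/2)}{\sin\theta\,\sin\tilde\theta},\qquad \rho_{n+1}=\frac{a^2+\beta^2}{\theta\tilde\theta}.$$

Let $S(\theta)=\sin\theta/\theta$. By the product formula for the sine, $-\theta^{-2}\ln S(\theta)$ increases on $(0,\pi)$ from the value $1/6$. At $\pi/2$ it is still below $1/4$. Since $|\beta|<\pi$ and $\beta^2\le\theta^2+\tilde\theta^2$,

$$\rho_n\ge\frac{S(\beta/2)^2}{S(\theta)S(\tilde\theta)}\,\rho_{n+1}\ge e^{(\theta^2+\tilde\theta^2)/24}\rho_{n+1}\ge\rho_{n+1}+\frac{|y_{n+1}-\tilde y_{n+1}|^2}{12}.$$

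So $\sum|y_n-\tilde y_n|^2$ is finite. Together with (i), this gives

$$H_n(u)-K_n(u)\to0\qquad\text{for almost every }u>0 . \tag{9}$$

(iii) *The second solution becomes real for $u<0$.* Here $H_n(u)>0$. Put $\zeta_n=K_n-H_n\in\mathbb H$. By (8), $\zeta_n=H_n(e^{\zeta_{n+1}}-1)$, whence

$$\arg\zeta_n-\arg\zeta_{n+1}=\chi(\zeta_{n+1}),\qquad \chi(\zeta)=\arg\int_0^1e^{s\zeta}ds .$$

The function $\chi$ is continuous and positive for $0<\mathrm{Im}\,\zeta\le\pi$. So $\arg\zeta_n$ decreases, $\chi(\zeta_n)\to0$, and $\mathrm{Re}\,\zeta_n\ge-C$ with $C=\pi|\cot\arg\zeta_0|$.

For any $\eta>0$, consider the set $\mathrm{Re}\,\zeta\ge-C$, $\eta\le\mathrm{Im}\,\zeta\le\pi$. On it, $\chi(\zeta)-\mathrm{Im}\,\zeta\to0$ uniformly as $\mathrm{Re}\,\zeta\to+\infty$, so $\chi$ has a positive lower bound there. Therefore

$$\mathrm{Im}\,K_n(u)\to0\qquad(u<0). \tag{10}$$

(iv) *The limit is holomorphic across the cut.* Since $h_n(0)=0$ and $|\mathrm{Im}\,h_n|<\pi$, the residuals with $n\geq1$ are locally bounded in the cut plane. Let $h$ be any subsequential limit.

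Define $\Psi_n=1/(H_n+i)$ in the strip and $\Psi_n=1/(K_n+i)$ in the lower half-plane. As $|\Psi_n|\le1$, a further subsequence converges to a function $\Psi$.

Take a small disc centred on the positive axis and add the Cauchy formulas for its two halves. This writes $\Psi_n$ as the Cauchy integral over the circle plus the Cauchy integral of its jump over the diameter. The latter tends to zero by (9) and dominated convergence. Thus $\Psi$ extends holomorphically to

$$\Pi=\{\mathrm{Im}\,u<\pi\}\setminus(-\infty,0].$$

We have $\mathrm{Im}\,\Psi\le0$ in $\Pi$, and $\Psi\ne0$ in the strip. By the open mapping theorem, $\Psi$ has no zeros.

(v) *The limit is unique.* The function $\Theta=\mathrm{Im}(1/\Psi-i+u)$ is harmonic in $\Pi$ and lies in $[0,\pi]$. In the strip it equals $\mathrm{Im}(h(e^u)+u)$.

Because $h$ is real on $(-\infty,1)$, the boundary value of $\Theta$ is $\pi$ on the line $\mathrm{Im}\,u=\pi$ and zero on the upper side of the slit. In the lower half-plane, $\mathrm{Im}(K_n+u)$ is the Poisson integral of its boundary values. By (10), $\Theta$ is there at most $\pi$ times the harmonic measure of $(0,\infty)$. So it also vanishes on the lower side of the slit.

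A bounded harmonic function is determined by its boundary values outside a finite set, here $\{0,\infty\}$. Thus $\Theta$ depends neither on the subsequence nor on $h_0$. Comparing with the choice $h_0=w$, we get $\mathrm{Im}\,h=\mathrm{Im}\,w$. Since both functions vanish at zero, $h=w$. This proves that $h_n\to w$, and hence $c_{n+1}=h_n'(0)\to1/e$.

### Domain of convergence

Consider the heart-shaped region

$$\Omega=\{x:|w(x)|<1\}=\{\zeta e^{1-\zeta}:|\zeta|<1\}, \tag{11}$$

whose real section is $(-e^2,1)$. Let $w_N(x)$ be the $N$-th iterate of zero under $y\mapsto xe^{y-1}$. It is known that $w_N(x)\to w(x)$ for $x\in\Omega$ [9]. By what has just been proved, for fixed $N$ and $k\to\infty$,

$$\delta_{k-N}\to w-w_N$$

locally uniformly.

Fix $x_0\in\Omega$ and $0<\eta<1-|w(x_0)|$. By (5), there are $n_0$, $r>0$ and a neighbourhood of $x_0$ in which

$$(|w(x_0)|-\eta)\,|\delta_{n+1}|\le|\delta_n|\le(|w(x_0)|+\eta)\,|\delta_{n+1}| \tag{12}$$

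whenever $n\ge n_0$ and $|\delta_{n+1}|<r$. Choose $N$, and shrink the neighbourhood, so that $|w-w_N|<r/2$ in it.

For large $k$, (12) applies from level $k-N$ down to level $n_0$. The remaining steps, from $\delta_{n_0}$ to $f-f_k^*$, contribute a factor tending to $fh_0\cdots h_{n_0-1}$, which is nonzero for $x\neq0$. So the convergence is geometric and locally uniform. Its rate is exactly $|w(x_0)|$ unless $w_N(x_0)=w(x_0)$ for some $N$. Such points form a countable set, since $w_N$ is entire and $w$ is not.

Suppose the approximants were uniformly bounded in a disc around a point $x_1\neq1$ of $\partial\Omega$. The error decays geometrically on a smaller disc inside $\Omega$. By the two-constants theorem, it would be $O(\lambda^k)$ near $x_1$ with a fixed $\lambda<1$. This contradicts the exact rate, which tends to one at $x_1$. Every neighbourhood of $x=1$ contains such points $x_1$, so the same conclusion holds there.

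For real $x>1$, the comparison of coefficients in (i) shows that $f_k^*(x)\to\infty$.

For real $x<0$, all $h_n$ are negative, and by (5) the sign of $\delta_0$ alternates with $k$. If $x<-e^2$, then $h_n\to w<-1$. The relation $\delta_{n+1}=-\ln(1-\delta_n/h_n)$ then gives $|\delta_{n+1}|\le|\delta_n|$ for large $n$ and small $\delta_n$. If $\delta_0$ tended to zero along a subsequence of orders, so would $\delta_k=h_k$, which is false. The approximants therefore diverge.

Restoring the scale, we obtain the following result.

**Theorem 1.** *Let $\ln f\in\mathcal P(R)$ have radius of convergence exactly $R<\infty$.*

*(a) The residuals $h_n(x)$ tend to $w(x/R)$ locally uniformly off $[R,\infty)$, and $c_n\to1/(eR)$.*

*(b) The approximants $f_k^*$ tend to $f$ locally uniformly in $R\Omega$. Outside a countable subset of this region,*

$$\lim_{k\to\infty}|f_k^*(x)-f(x)|^{1/k}=|w(x/R)| . \tag{13}$$

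*(c) They do not converge locally uniformly in any larger domain, and they diverge for real $x>R$ and $x<-e^2R$.*

No regularity of the measure in (6) is needed. The statement about the radius in [1,5] thus holds in the direction of the singularity, but in the opposite direction the range is larger by the factor $e^2$.

The theorem covers two examples of [4], namely $e^{-t}/(1+t)$ and $\exp(-t/\sqrt{1+t})$, with $x=-t$ and $R=1$. Their approximants converge for $0\le t<e^2$ and diverge for $t>e^2$.

## 3. Optimal forecast for time series

We return to general nodes. Analyticity is no longer required. Let $k\geq1$ and $T,M>0$. We say that a trend $f$ on $[t_k,T]$ belongs to the class $\mathcal C_k(T,M)$ if it has a representation (2) through level $k$ such that:

(i) the controllers $c_1,\dots,c_k$ are nonnegative;

(ii) the last residual $h_k$ is continuous and nondecreasing;

(iii) the growth up to time $T$ is bounded by $\ln[f(T)/f_0]\le M$.

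The first condition can be checked on the data. If $\ln f\in\mathcal P(t_c)$, then by Sec. 2 all three hold for every $k$ and every $T<t_c$, with any $M\ge\ln[f(T)/f_0]$.

Fix a forecast time $0<t<T$, and put

$$z=T-t,\qquad \sigma_n=\sqrt{\frac{2(T-t)}{T-t_n}},\qquad \Sigma_k=\sum_{n=0}^{k-1}\sigma_n . \tag{14}$$

If a controller or $h_k(t)$ vanishes, the forecast is exact. Otherwise all $\delta_n(t)$ are positive. For $\delta>0$,

$$\frac1\delta+\frac12\le\frac1{1-e^{-\delta}}\le\frac1\delta+1 .$$

Iterating (5), with $P_n=h_0(t)\cdots h_n(t)$, we get

$$\frac12\sum_{n=0}^k\frac1{P_n}\le\frac1{\delta_0}\le\sum_{n=0}^k\frac1{P_n}. \tag{15}$$

### Upper bound

We show that large products $P_n$ would force too much growth between $t$ and $T$. The argument is related to the Deift–Simon inequality [17] and to Carleman's criterion for continued fractions [18].

For $s\in[t,T]$, freeze the last residual:

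$$y_k(s)=h_k(t),\qquad y_n(s)=c_{n+1}(s-t_n)\,e^{y_{n+1}(s)} .$$

By induction, each $y_n$ is positive, nondecreasing and convex. Also $y_n(t)=h_n(t)$, and $y_0(T)\le M$ by (ii) and (iii). Define

$$\epsilon_n=\frac1{s-t_n},\qquad q_n=\frac{y_n'}{y_n}=\epsilon_n+y_{n+1}',\qquad D_n=y_0\cdots y_{n-1}\,y_n' .$$

Then $D_0=y_0'$, $D_k=0$, and for $n<k$

$$D_{n+1}=D_n\Big(1-\frac{\epsilon_n}{q_n}\Big),\qquad D_n(t)-D_{n+1}(t)=\epsilon_n(t)P_n . \tag{16}$$

Take $j<k$. The first relation gives $D_j\le y_0'\exp(-\sum_{n<j}\epsilon_n/q_n)$. Convexity of $y_j$ gives $D_j(s)\ge D_j(t)\exp\sum_{n<j}\int_t^sq_n$. Combining these and integrating $y_0'$,

$$M\ge D_j(t)\int_t^Te^{\phi(s)}ds,\qquad \phi(s)=\sum_{n<j}\Big(\frac{\epsilon_n(s)}{q_n(s)}+\int_t^sq_n\Big).$$

Let $v(s)=\sqrt{(T-s)/z}$. Then $p=-v'=1/(2zv)$ is a probability density on $[t,T]$, and $-\int p\ln p=\ln(2z/e)$. Integration by parts and the inequality of arithmetic and geometric means give

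$$\int_t^Tp\,\phi=\sum_{n<j}\int_t^T\Big(\frac{p\,\epsilon_n}{q_n}+v\,q_n\Big)\ge\sum_{n<j}2\int_t^T\sqrt{\frac{\epsilon_n}{2z}}\ge\Sigma_j .$$

By Jensen's inequality, $\ln\int e^\phi\ge\int p\phi-\int p\ln p$. Hence

$$2zD_j(t)\le eM\,e^{-\Sigma_j}. \tag{17}$$

By (16), $D_j(t)=\sum_{n=j}^{k-1}\epsilon_n(t)P_n$. Put $d=\Sigma_k-\Sigma_j$. The Cauchy–Schwarz inequality, with (15) and (17), yields

$$d^2\le2z\Big(\sum_{n=j}^{k-1}\sqrt{\epsilon_n(t)}\Big)^2\le2zD_j(t)\sum_{n=j}^{k-1}\frac1{P_n}\le\frac{2eM\,e^{d}\,e^{-\Sigma_k}}{\delta_0}.$$

Every $\sigma_n$ is below $\sqrt2$. If $\Sigma_k\ge\sqrt2$, we can therefore choose $j$ with $\sqrt2\le d\le2\sqrt2$, and then $2e\cdot e^d/d^2<12$. If $\Sigma_k<\sqrt2$, we use $\delta_0\le M$. In both cases $\delta_0\le12Me^{-\Sigma_k}$.

### Lower bound

Consider the trend defined by

$$c_1=\frac M{eT},\qquad c_{n+1}=\frac1{e(T-t_n)}\quad(1\le n<k),\qquad h_k(s)=\frac{s-t_k}{T-t_k}.$$

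It has $h_n(T)=1$ for $n\ge1$ and $h_0(T)=M$, so it belongs to $\mathcal C_k(T,M)$.

The numbers $r_n=(t-t_n)/(T-t_n)=1-\sigma_n^2/2$ are nondecreasing in $n$. We have $h_k(t)=r_k\ge w(r_k)$ and $h_n(t)=r_ne^{h_{n+1}(t)-1}$ for $1\le n<k$. Downward induction using (7) gives $h_n(t)\ge w(r_n)$ for $n\ge1$, and $h_0(t)\ge Mw(r_0)$. Thus every $P_n$ is at least $M\prod_{j=0}^kw(r_j)$, and (15) bounds $\delta_0$ from below.

Finally, for any $f\in\mathcal C_k(T,M)$, the function $f_k^*$ belongs to the same class and produces the same data. Every forecasting rule gives one answer for both. Its logarithmic error is therefore at least $\delta_0/2$ for one of them.

Let $E_k$ be the supremum of $|\ln[f(t)/f_k^*(t)]|$ over the class. Let $E_k^{\min}$ be the infimum of such worst-case errors over all rules using the same data. We have proved the following.

**Theorem 2.** *For arbitrary nodes, every $f\in\mathcal C_k(T,M)$ and $0<t<T$,*

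$$0\le\ln\frac{f(t)}{f_k^*(t)}\le12\,M\exp\Big(-\sum_{n=0}^{k-1}\sqrt{\frac{2(T-t)}{T-t_n}}\Big). \tag{18}$$

*Moreover,*

$$\frac M{k+1}\prod_{n=0}^kw(r_n)\le E_k\le2E_k^{\min}. \tag{19}$$

The forecast (4) uses neither $T$ nor $M$, while the competing rules are allowed to know both.

For equidistant data, $t_n=-n\Delta$, the exponent is sharp. The inequality $(1-\sigma)e^\sigma\le1-\sigma^2/2$ implies $w(r_n)\ge1-\sigma_n$, and $\sum_{n\le k}\sigma_n^2=O(\ln k)$. So both $E_k$ and $E_k^{\min}$ have the form

$$\exp\Big(-\sqrt{8(T-t)k/\Delta}+O(\ln k)\Big). \tag{20}$$

For comparison, the Lagrange polynomial underlying (1) extrapolates $1/(t_c-t)$ with relative error $\prod_{n\le k}(t-t_n)/(t_c-t_n)$. This decays only as $k^{-(t_c-t)/\Delta}$.

### Admissible observation times

Let $\ln f\in\mathcal P(t_c)$. The forecasts are nondecreasing in $k$ for $t\geq0$, since all controllers are nonnegative. By (18), they converge to $f$ if

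$$\sum_n(1+|t_n|)^{-1/2}=\infty . \tag{21}$$

Suppose instead that this sum is finite. Put $\lambda=\sqrt{t_c-t}$ and $\lambda_n=\sqrt{t_c-t_n}$. The Blaschke product

$$B(t)=\prod_n\frac{\lambda_n-\lambda}{\lambda_n+\lambda}$$

converges in the cut plane and is bounded by one. It is real on $(-\infty,t_c)$ and vanishes only at the nodes.

The functions $-\ln(t_c-t)\pm B(t)$ have bounded imaginary parts in $\mathbb H$. These vanish on $(-\infty,t_c)$ and have lower limits at least $\pi-1$ on $(t_c,\infty)$. By the maximum principle, both functions belong to $\mathcal P(t_c)$. This proves the next statement.

**Theorem 3.** *Under condition (21), $f_k^*$ increases to $f$ uniformly on compact subsets of $[0,t_c)$ whenever $\ln f\in\mathcal P(t_c)$. If (21) fails, two such trends agree at all nodes and differ at every $t\in(0,t_c)$.*

Thus the forecast converges on this class whenever any method can.

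### Comparison with rational methods

For Markov functions, the error of rational interpolation is controlled by the finite Blaschke product over the nodes [11]. For nodes tending to $-\infty$, its exponent exceeds that in (18), taken with $T\to t_c$, by the factor $\sqrt2$. On that narrower class, rational interpolation has the better guarantee. On $\mathcal C_k$ it can fail completely, as we now show.

Take coinciding nodes, $T=M=1$ and a fixed $t\in(0,1)$. Let

$$c_1=\dots=c_{k-1}=1/e,\qquad c_k=c\in[1/e,1],\qquad h_k=0.$$

Then all $h_n(1)\le1$, so $f\in\mathcal C_k(1,1)$.

Let $g$ be one of the functions $f$, $e\,x^{-1}\ln f$, $e\,(\ln f)'$. The data determine $g$ through order $j$, where $j=k$ in the first case and $j=k-1$ in the others. Of these coefficients only the last depends on $c$. It does so linearly, with slope at least $e^{1-k}$.

At $c=1/e$, these coefficients are those of $ew/x$ in the first two cases and of $ew/[x(1-w)]$ in the third. Both $w$ and $w/(1-w)$ belong to $\mathcal P(1)$ and are not rational. By (6), the coefficients are moments of a probability measure on $[0,1]$ with infinite support.

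Wall's theorem [18] gives such a moment series the continued fraction

$$\cfrac{1}{1-\cfrac{\alpha_1x}{1-\cfrac{\alpha_2x}{1-\cdots}}},\qquad\alpha_n=(1-\gamma_{n-1})\gamma_n,$$

where $\gamma_0=0$ and $0<\gamma_n<1$ for $n\geq1$. In particular, $\alpha_1\cdots\alpha_{j-1}\le4^{2-j}$. Stopping at $\alpha_jx$ gives the Padé approximant $[\lfloor j/2\rfloor/\lceil j/2\rceil]$.

The $j$-th Taylor coefficient is $\alpha_1\cdots\alpha_j$ plus terms free of $\alpha_j$. So as $c$ rises to one, $\alpha_j$ increases by at least $(1-e^{-1})e^{1-k}4^{j-2}$, while the earlier $\alpha_n$ stay fixed. For large $k$ this increase exceeds $1/t$.

At $x=t$ the approximant equals $1/(1-\xi_1)$, where $\xi_j=\alpha_jt$ and $\xi_n=\alpha_nt/(1-\xi_{n+1})$. At $c=1/e$, induction gives $\xi_n\le(1-\gamma_{n-1})t<1$. As $c$ grows, some $\xi_n$ reaches one. The first to do so is $\xi_1$, because $\xi_{n+1}\to1$ forces $\xi_n\to\infty$.

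Hence, *for every large $k$ and each of the three choices of $g$, some trend in $\mathcal C_k(1,1)$ gives this Padé approximant a pole exactly at the forecast time.* The logarithmic derivative of an even-order factor approximant [7] is this Padé approximant of $(\ln f)'$, so factor approximants fail in the same way. The superexponential error on the same class is exponentially small, by (18).

When $T$ and $M$ are known, the two methods can be combined. Moving a rational forecast to the nearest point of the interval certified by (18) never increases its error, and gives it the guarantee (18) as well.

## 4. Corridor of possible scenarios

Market trends need not be monotone. Let $F=\ln f$ be holomorphic off $[t_c,\infty)$ and real on $(-\infty,t_c)$. Suppose that in the cut plane

$$|\mathrm{Im}\,F(t)|\le A\big(1+|t_c-t|^m\big),\qquad A>0,\quad 0<m<1 . \tag{22}$$

With a suitable $A$, this covers the log-periodic law [19]

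$$F(t)=a+(t_*-t)^{m'}\big[b+b'\cos(\omega\ln(t_*-t)+\varphi)\big]$$

for any $t_*\ge t_c$, $0\le m'\le m$, and any amplitudes, frequency and phase. Only the bounds $t_c$, $m$ and $A$ have to be known.

Introduce the *carrier*

$$G(t)=-\frac{2A}\pi\ln(t_c-t)-\frac{2A}{\sin\pi m}\,(t_c-t)^m . \tag{23}$$

On the upper side of the cut, $\mathrm{Im}\,G=2A(1+|t_c-t|^m)$. So the harmonic functions $\mathrm{Im}(G\pm F)$ have lower limits at least $A$ there, and they vanish on $(-\infty,t_c)$. They are bounded near $t_c$ and are $O(|t|^m)$ at infinity.

By the Phragmén–Lindelöf principle, $G\pm F\in\mathcal P(t_c)$. Their radius of convergence is exactly $t_c$, since they are not real on any part of the cut.

Apply the forecast (4) to $e^{G+F}$ and $e^{G-F}$, whose data are known, and set

$$F_k^-=\ln\big(e^{G+F}\big)_k^*-G,\qquad F_k^+=G-\ln\big(e^{G-F}\big)_k^* . \tag{24}$$

The two growth constants in (18) add up to $2[G(T)-G(0)]$. Theorems 1 and 2 now give the following.

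**Theorem 4.** *Under condition (22), for arbitrary nodes and $0<t<T<t_c$,*

$$F_k^-(t)\le F_{k+1}^-(t)\le F(t)\le F_{k+1}^+(t)\le F_k^+(t),$$

$$F_k^+(t)-F_k^-(t)\le24\,[G(T)-G(0)]\,e^{-\Sigma_k}. \tag{25}$$

*For coinciding nodes, both $F_k^\pm$ converge to $F$ throughout $t_c\Omega$.*

In [1], data bases with different time steps produce different scenarios, which are averaged with probability weights. Here every data base produces a *corridor*, and the true value lies in the intersection of all corridors. If $\ln f\in\mathcal P(t_c)$, no carrier is needed and every scenario (4) is a lower bound. The largest scenario is then at least as accurate as any weighted average.

Saturation also becomes a consequence. For such a trend, take $1<T<t_c$ and a time step $\Delta$. By (18), the logarithmic error on the whole horizon $[0,1]$ is below $\varepsilon$ from the order

$$N(\varepsilon)=\big(1+o(1)\big)\,\frac{\Delta\,\ln^2(1/\varepsilon)}{8(T-1)}\qquad(\varepsilon\to0) \tag{26}$$

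onwards.

## 5. Summary of main results

With the controllers (3), self-similar evolution has a precise meaning. The cascade preserves the Pick class. For power series of finite radius it forgets everything about the initial function except that radius, and tends to the Lambert fixed point. This determines the domain of convergence and the rate within it.

For time series, the same cascade gives a forecast that reproduces the observations and obeys the explicit bound (18). On the class $\mathcal C_k$, no method can reduce its worst-case error by more than a factor of two. On the Pick class it converges for all trends exactly when the observation times determine the trend. A known carrier extends the method to oscillating trends and supplies two-sided bounds.

These results concern exact values of a deterministic trend. They do not treat observational noise, series of zero radius, or pointwise convergence on the boundary of $R\Omega$. Whether a given market obeys the hypotheses is an empirical question that has not been examined here.
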